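# Limited Imitation Contagion on Fixed Networks: Traps, Reciprocity, and Collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the collapse of macroscopic chaos that Dodds, Harris, and Danforth observed in simulations of deterministic Limited Imitation Contagion. For every sufficiently large fixed average degree, we prove that a large random network has exponentially many well-separated traps near the infected fraction 2/3, although this fraction is unstable in mean-field theory. Each trap permanently confines every perturbation of up to a fixed fraction of the nodes, under any update schedule. Directed random networks have no such traps. When nodes skip updates with any small fixed probability, we prove that a contagion that has taken off collapses permanently with probability tending to one. We also prove that the random mixing models reach the accumulation of period doubling with the same geometry as the logistic map.

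---

Threshold models are a standard description of how behavior spreads through social networks [1–3], and adding an aversion to conformity can make them chaotic [4]. Dodds, Harris, and Danforth [5] placed such responses on random networks under the name Limited Imitation Contagion. Their simulations showed logistic-like period doubling as the average degree grows. With network and responses both fixed, they also showed an abrupt collapse of chaos onto one of many states near the infected fraction 2/3. The cause of the collapse was left open. The mean-field theory of Ref. [6] cannot account for it, because 2/3 is an unstable fixed point there. We know of no earlier proofs of these observations.

Here we address three questions: (1) Universality: in what precise sense the mixing models resemble the logistic map; (2) Stability: whether collapsed states survive in arbitrarily large networks, and why; and (3) Capture: whether the dynamics finds them. Our main results, Theorems 2 and 3, concern the last two.

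We take an Erdős–Rényi network on a set $V$ of $N$ nodes, with edge probability $k/N$ and degrees $d_i$. Independently, node $i$ draws an on-threshold $a_i$ uniformly from $[0,\frac12]$ and an off-threshold $\theta_i$ uniformly from $[\frac12,1]$. A state is the set $y\subseteq V$ of infected nodes, identified with its indicator vector. Its density is $\phi(y)=|y|/N$, and $n_i(y)$ counts the neighbors of $i$ in $y$. A synchronous update sends $y$ to

$$F(y)=\{i:\ a_id_i\le n_i(y)<\theta_id_i\}.$$

The average response is the tent map $T(u)=2\min(u,1-u)$. In a *run*, an arbitrary set of nodes updates at each step. In the partially synchronous model of Ref. [6], each node updates independently with probability $\alpha$.

We write $D(x,y)=|x\triangle y|/N$ for the distance between states, $e(S)$ for the number of edges inside $S$, and $\mathrm{vol}(S)=\sum_{i\in S}d_i$. The letters $c,C$ denote positive absolute constants. "With high probability" (whp) refers to $N\to\infty$ at fixed $k$. We use standard concentration inequalities [7] by name. For large $k$, the law of large numbers for the degrees gives whp

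$$\mathrm{vol}(S)\le 2k|S|+e^{-ck}N\quad\text{for all }S.\tag{1}$$

We start with the random mixing classes, called P-R and D-R in Ref. [5]. Their large-$N$ dynamics is the map [6]

$$g(u)=\sum_{d\ge1}p_d\,b_d(u),\qquad b_d(u)=\mathbb E\,T\big(\mathrm{Bin}(d,u)/d\big).$$

Here $p_d$ is the Poisson distribution of mean $k$, or its edge-weighted version when links are rewired.

**Theorem 1.** *For every $k>0$, the map $g$ is unimodal, with a quadratic maximum and negative Schwarzian derivative. There are degrees $k_1<k_2<\cdots\to k_\infty<\infty$ at which it has the superstable $2^n$-cycles of the logistic cascade. At $k_\infty$, it is $C^{1+\beta}$-conjugate along the closure of the critical orbit to the logistic map at the Feigenbaum point, for some $\beta>0$.*

*Proof.* Taking first and second differences of $T(j/d)$ gives $b_1=0$ and

$$b_d'(u)=2\,\mathbb E\,\mathrm{sgn}\big(d-1-2\,\mathrm{Bin}(d-1,u)\big),\qquad b_{2m}''=b_{2m+1}''=-4m\tbinom{2m-1}{m}[u(1-u)]^{m-1}.\tag{2}$$

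Thus $g$ is analytic and symmetric about $\frac12$, with $g''<0$ and $g'g'''\le0$. It follows that $g'''/g'-\frac32(g''/g')^2<0$ away from $\frac12$.

In a $C^1$-continuous unimodal family, every admissible kneading sequence between those of two members is attained [8]. For small $k$ our sequence is $LLL\ldots$. For large $k$ it starts with $RLL$, because $g\to T$ uniformly. Hence some $k^*$ has the Feigenbaum sequence, and we can successively choose $k_1<k_2<\cdots<k^*$.

At their limit $k_\infty$ the critical point is not periodic, since its cycle would then attract the critical point for all nearby $k$. The kneading sequence is therefore continuous at $k_\infty$ and equals the Feigenbaum sequence. Finally, two infinitely renormalizable $C^2$ unimodal maps with quadratic critical points and the same bounded combinatorial type are $C^{1+\beta}$-conjugate along the closures of their critical orbits [9]. ∎

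We devote the rest of the paper to fixed networks with fixed responses, the D-F class.

**Theorem 2 (traps).** *Fix an integer $A\ge700$. For every sufficiently large $k$, whp there are at least $\exp(cN/k^4)$ states $x$, at mutual distances greater than $k^{-3}$, such that:*

*(a) $|\phi(x)-\frac23|\le Ck^{-1/4}$;*

*(b) if $D(x,y)\le k^{-602}$, then every run from $y$ stays forever within distance $k^2\big(D(x,y)+k^{-A}\big)$ of $x$.*

The exponents are not optimized. What matters is that they do not depend on $N$, so collapsed states are not a finite-size effect.

**Theorem 3 (capture).** *Fix $\alpha\in[0.9,1)$ and $\gamma,\varepsilon>0$. For every sufficiently large $k$, whp the network and thresholds have the following property. From any state of density at least $\gamma$, with probability $1-o(1)$ uniformly in that state, the entire infinite run has at most $e^{\varepsilon N}$ times $t$ with $|\phi_t-\frac23|>\gamma$.*

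In particular the collapse is permanent, although the mean-field map for these $\alpha$ is expanding and chaotic. By the Markov property, Theorem 3 also covers single-seed contagions conditioned on reaching density $\gamma$.

We first need two estimates that hold for all states at once. Define

$$M(u)=\{i:a_i\le u<\theta_i\},\qquad B(y,\gamma)=\{i:\ d_i\notin[k/2,2k]\ \text{ or }\ |n_i(y)-\phi(y)d_i|>\gamma d_i\}.$$

The set $B$ contains the nodes with an unrepresentative view of the population. Let $F_{\rm off}$ be the rule obtained by setting every $a_i=0$. Both lemmas also hold for $F_{\rm off}$, with the same proofs, using $M_{\rm off}(u)=\{i:u<\theta_i\}$ and $T_{\rm off}(u)=\min(1,2-2u)$.

**Lemma 1.** *There is $\delta_k=Ck^{-1/4}$ such that, for large $k$, whp every state $y$ satisfies*

$$D\big(F(y),M(\phi(y))\big)\le\delta_k,\qquad |\phi(F(y))-T(\phi(y))|\le\delta_k.$$

*Proof.* For fixed sets $S,S'$, the sum $\sum_{i\in S'}n_i(S)$ consists of independent edge contributions bounded by 2, and has variance at most $2kN$. By Bernstein's inequality, it differs from $k|S||S'|/N$ by more than $5\sqrt kN$ with probability at most $2e^{-2N}$. Whp this happens for none of the $4^N$ pairs.

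Splitting the nodes by the sign of their deviation gives $\sum_i|n_i(y)-k\phi(y)|\le10\sqrt kN$ for every $y$, including $y=V$. Hence $\sum_i|n_i(y)-\phi(y)d_i|\le20\sqrt kN$, and for $0<\gamma\le1$,

$$|B(y,\gamma)|\le60\,\gamma^{-1}k^{-1/2}N.\tag{3}$$

Let $H(u,\gamma)$ be the set of nodes with a threshold within $\gamma$ of $u$. Then

$$F(y)\triangle M(\phi(y))\subseteq B(y,\gamma)\cup H(\phi(y),\gamma).\tag{4}$$

By the Glivenko–Cantelli theorem, $|H(u,\gamma)|\le(4\gamma+o(1))N$ and $\phi(M(u))=T(u)+o(1)$, uniformly in $u$. Take $\gamma=k^{-1/4}$. ∎

**Lemma 2.** *Fix an integer $A\ge1$ and $\gamma\in(0,1)$. For large $k$, whp $|B(F^{2A}(y),\gamma)|\le k^{-A}N$ for every $y$.*

*Proof.* We show that for fixed $\gamma'>0$ and $b\ge\frac13$, whp every $y$ satisfies

$$|B(y,\gamma')|\le k^{-b}N\ \Longrightarrow\ |B(F(y),12\gamma')|\le k^{-b-1/2}N.$$

The lemma follows by applying this $2A$ times, starting from (3) with $\gamma'=12^{-2A}\gamma$ and $b=\frac13$.

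Call $i$ regular if $d_i\in[k/2,2k]$ and the two empirical distribution functions of its neighbors' thresholds are uniformly within $\gamma'$ of the true ones. The Chernoff and Dvoretzky–Kiefer–Wolfowitz bounds make the probability of irregularity exponentially small in $k$. By Chebyshev's inequality, the same is true whp of the fraction of irregular nodes.

Put $u=\phi(y)$. A regular node has a fraction $T(u)\pm2\gamma'$ of its neighbors in $M(u)$, and a fraction at most $8\gamma'$ in $H(u,\gamma')$. If it has at most $\gamma'k/2$ neighbors in $B(y,\gamma')$, then (4) and Lemma 1 put it outside $B(F(y),12\gamma')$.

It remains to count the nodes with more than $\gamma'k/2$ neighbors in a set $S$ of size $s=\lfloor k^{-b}N\rfloor$. If $s'=\lceil k^{-b-2/3}N\rceil$ such nodes exist, they have at least $m=\gamma'ks'/4$ distinct edges to $S$. For a given pair of sets, this has probability at most

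$$(4ek^{-b}/\gamma')^m\le\exp(-\gamma'k^{1/3}s/4).$$

There are only $(eN/s)^{2s}=\exp(O(bs\log k))$ pairs, so whp fewer than $s'$ such nodes exist, whatever $S$ is. ∎

We can now construct the traps. Near density 2/3, almost every node is governed by its off-threshold, and reciprocal links give that rule an energy. Such energies are classical for symmetric threshold networks [10] and anti-coordination games [11]. The resulting convergence theorems do not apply to on-off responses, and they do not give stability against extensive perturbations. We obtain stability from optimality under flips of many nodes at once, an idea borrowed from the physics of glasses [12,13].

For $\zeta\in[-0.4,0.4]^N$, define

$$h_i=\lceil\theta_id_i\rceil-\tfrac12+\zeta_i,\qquad \mathcal E_\zeta(x)=e(x)-\sum_{i\in x}h_i.$$

Let $\mathcal X$ be the set of *ground states*, meaning states that minimize $\mathcal E_\zeta$ for some such $\zeta$. For an integer $n$, the inequalities $n<h_i$ and $n<\theta_id_i$ are equivalent. The advantage of $h_i$ is that it stays at least $0.1$ away from the integers.

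*Proof of Theorem 2.* We show that every $x\in\mathcal X$ satisfies (a) and (b), and then count.

Optimality under single flips gives $F_{\rm off}(x)=x$. Put $x^\circ=M(\frac23)$. Since $u-T_{\rm off}(u)$ has slope at least 1 and vanishes at $\frac23$, Lemmas 1 and 2 give, for any fixed $\gamma>0$,

$$|\phi(x)-\tfrac23|\le\delta_k,\qquad D(x,x^\circ)\le4\delta_k,\qquad |B(x,\gamma)|\le k^{-A}N.\tag{5}$$

This proves (a). Nodes outside $B=B(x,\frac1{20})$ have $d_i\ge k/2$ and $n_i(x)\ge0.6d_i$.

Define the margin $m_i=|n_i(x)-h_i|$, so that $\lceil m_i\rceil\ge m_i+0.1$. Call two nodes opposite if exactly one belongs to $x$. Let $e_{\ne}(S)$ count the edges in $S$ joining opposite nodes, and let $e_=(S)$ count the others. For every $S$,

$$0\le\mathcal E_\zeta(x\triangle S)-\mathcal E_\zeta(x)=\sum_{i\in S}m_i+e_=(S)-e_{\ne}(S).\tag{6}$$

We also need small sets to be nearly forests. With $\eta=1/500$, whp

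$$e(S)\le(1+\eta)|S|\quad\text{whenever }|S|\le k^{-600}N.\tag{7}$$

Indeed, the expected number of violating sets of size $s$ is at most $[e^{2+\eta}k^{1+\eta}(s/N)^\eta]^s$. The bracket is at most $\frac12$ for large $k$, and tends to zero for each fixed $s$.

Given $y$, put $Y=(x\triangle y)\cup B$. Starting from $Z=Y$, add nodes to $Z$ one at a time for as long as some $i\notin Z$ has either

- (I) at least $\lceil m_i\rceil$ opposite neighbors in $Z$, or
- (II) more than $d_i/10$ neighbors in $Z$.

When this process stops, consider any state that agrees with $x$ outside $Z$, and any $i\notin Z$. Since (II) fails, $i$ sees at least $d_i/2$ infected neighbors and so meets its on-threshold. Since (I) fails, its count stays on the same side of $h_i$. Thus $i$ keeps its state when updated. Every run from $y$ therefore agrees with $x$ outside $Z$ forever.

To bound $Z$, let $S$ be the set of nodes added up to any stage with $|S|\le k^{-600}N$. Let $p_i\ge1$ be the number of neighbors that $i$ had in $Z$ when it was added. By (7),

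$$X:=\sum_{i\in S}(p_i-1)\le\eta|S|+\mathrm{vol}(Y).$$

Let $S_1$ contain the nodes that satisfied (I) when added, and let $S_2=S\setminus S_1$. For $i\in S_2$ we have $p_i\ge2$ and $d_i<10p_i\le20(p_i-1)$. Hence $|S_2|\le X$ and $\mathrm{vol}(S_2)\le20X$.

Each $i\in S_1$ had at least $\max(1,m_i+0.1)$ opposite nodes among its $p_i$ earlier neighbors. Therefore

$$e_=(S_1)\le X,\qquad e_{\ne}(S_1)\ge\sum_{i\in S_1}(m_i+0.1)-\mathrm{vol}(Y)-20X.$$

Applying (6) to $S_1$ gives $0.1|S_1|\le21X+\mathrm{vol}(Y)$. It follows that

$$0.1|S|\le22X+\mathrm{vol}(Y)\le0.044|S|+23\,\mathrm{vol}(Y),$$

so $|S|\le500\,\mathrm{vol}(Y)$.

Put $r=D(x,y)+k^{-A}$. By (1) and (5), $\mathrm{vol}(Y)\le3krN$, so $|S|\le1500krN$. This is less than $\frac12k^{-600}N$ for large $k$, so the process stops before leaving the range of (7). Its final set has $|Z|\le k^2rN$, proving (b).

We count ground states by perturbing the fields, in the spirit of Chatterjee's work on multiple valleys [14]. Draw the $\zeta_i$ independently and uniformly from $[-0.39,0.39]$, and let $x$ be the almost surely unique minimizer. We claim that

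$$\mathbb E[\zeta_1x_1]\ge c/k^2.\tag{8}$$

Given the network and the other fields, there is a number $\tau$ such that $x_1=1$ exactly when $h_1>\tau$. Call node 1 *soft* if $d_1\in[k/2,2k]$, $\tau\in[0.6d_1,0.9d_1]$, and $\tau$ is within $0.38$ of a half-integer.

The average of $\zeta_1x_1$ over $\zeta_1$ is always nonnegative. It is at least $c$ when node 1 is soft and $\lceil\theta_1d_1\rceil-\frac12$ is that half-integer. Given softness, the latter event has probability $2/d_1\ge1/k$. So it suffices to show $P(\text{soft})\ge c/k$.

Let $W_{st}$ be the minimum energy subject to $(x_1,x_2)=(s,t)$, omitting the terms in $h_1,h_2$. Set

$$U_1=W_{10}-W_{00},\qquad U_2=W_{01}-W_{00},\qquad J=W_{11}+W_{00}-W_{10}-W_{01}.$$

Then

$$\tau=\min(W_{10},W_{11}-h_2)-\min(W_{00},W_{01}-h_2).$$

As $h_2$ crosses the interval with endpoints $U_2$ and $U_2+J$, the number $\tau$ moves with slope $\pm1$ between $U_1$ and $U_1+J$.

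Call the pair *typical* if, for $j=1,2$, we have $d_j\in[k/2,2k]$ and $U_j,U_j+J\in[0.6d_j,0.9d_j]$. This event does not depend on the thresholds or perturbations of nodes 1 and 2. We check that it has probability at least $\frac34$, whether we condition on the edge $12$ being present or absent.

Under either conditioning, the degrees are in range except with probability exponentially small in $k$. Also, $x$ and $x^\circ$ disagree on $\{1,2\}$ with probability $O(\delta_k)$, by (5) and exchangeability. When the edge is present, this last probability is at most $2\,\mathbb E\,\mathrm{vol}(x\triangle x^\circ)/(k(N-1))$, which gives the same bound.

Now suppose the degrees are in range but $U_1<0.6d_1$. With probability $1/75$ we have $\theta_1\in(0.62,0.64)$ and $\theta_2<\frac23$. Then $x^\circ$ has the pattern $(0,0)$, which $x$ cannot have because $h_1>U_1$. If $U_1>0.9d_1$, use $\theta_1\in(0.70,0.72)$ and the pattern $(1,0)$ instead. For $U_1+J$ use $\theta_2>\frac23$, and treat node 2 symmetrically. Atypicality thus forces disagreement with conditional probability at least $1/75$, so it has probability $O(\delta_k)$.

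Inserting the edge $12$ raises $J$ by exactly 1. Hence, for at least one of the two edge conditionings, the pair is typical with $|J|\ge\frac12$ with probability at least $\frac14$.

On that event, take an interval of $h_2$-values of length $\frac12$ on which $\tau$ has slope $\pm1$. Remove the values farther than $0.39$ from a half-integer, and those that put $\tau$ farther than $0.38$ from one. The remaining length is at least $0.5-0.22-0.24=0.04$, and $h_2$ has density at least $1/k$ there. So node 1 is soft with conditional probability at least $1/(100k)$.

If the conditioning is on absence of the edge, we are done. Otherwise we use

$$P(\text{soft}\mid12\text{ is an edge})=\frac{\mathbb E[d_1\mathbf 1_{\rm soft}]}{k(N-1)/N}\le3P(\text{soft}).$$

This proves (8).

To pass from expectation to high probability, set $\Psi(\lambda)=-\min_y\mathcal E_{\lambda\zeta}(y)$ and $Q=39[\Psi(\frac{40}{39})-\Psi(1)]$. Comparing the two minimizers gives

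$$\zeta\cdot x\le Q\le\max_{y\in\mathcal X}\zeta\cdot y.$$

Changing one edge, one threshold $\theta_i$, or one $\zeta_i$ changes $\Psi$ by at most $3$, $d_i+1$, or $1$, respectively. The Efron–Stein inequality gives $\mathrm{Var}\,Q=O(k^2N)$. By (8), whp the network and thresholds therefore satisfy $\mathbb E_\zeta\max_{y\in\mathcal X}\zeta\cdot y\ge cN/k^2$.

Let $\mathcal N\subseteq\mathcal X$ be a maximal set with mutual distances greater than $k^{-3}$. Every ground state is within $k^{-3}$ of $\mathcal N$, so the sub-Gaussian maximal inequality gives

$$cN/k^2\le k^{-3}N+\sqrt{N\log|\mathcal N|}.$$

Hence $\log|\mathcal N|\ge cN/k^4$, after decreasing $c$. ∎

We next show that the dynamics finds the traps. A small fluctuation in the update schedule can steer the chaos toward density 2/3, where few nodes want to change state. From there, a bounded number of prescribed steps leads into a trap. This is far more likely than extinction.

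*Proof of Theorem 3.* Put $\sigma=\min(\gamma,(1-\alpha)/2)$. We may assume $\gamma\le\frac1{20}$ and $\varepsilon<\sigma^2/2$. Call a state *outside* if $|\phi-\frac23|>\gamma$. Fix $x\in\mathcal X$, $A=700$, and $L=2A$. We will choose a small $s>0$ depending on $\alpha,\gamma,\varepsilon$, and then take $k$ large.

By Lemma 1, the expected next density is within $\delta_k$ of $\Phi(\phi)$, where

$$\Phi(u)=(1-\alpha)u+\alpha T(u).$$

Hoeffding's inequality concentrates the density around its expectation. Lemma 1 also gives

$$D(F(y),x^\circ)\le2|\phi(y)-\tfrac23|+2\delta_k\quad\text{when }\phi(y)\ge\tfrac12.\tag{9}$$

We claim that from any outside state $y$ with $\phi(y)\ge\sigma$, the run comes within $k^{-602}$ of $x$ in at most $m_*$ steps with probability at least $e^{-\varepsilon N/2}$. Here $m_*$ does not depend on $N$. There are three stages.

*Aiming.* Since $|T(\phi(y))-\phi(y)|\ge\sigma$, at least $\sigma N/2$ nodes would switch in a common direction if updated. Select $\lfloor sN\rfloor$ of them and prescribe which ones update. Any prescription has probability at least $(1-\alpha)^{sN}$. By varying it, we can place the next density within $o(1)$ of any chosen point of an interval $I$ of length $s$, with conditional probability $1-o(1)$.

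*Drifting.* Both slopes of $\Phi$ have magnitude at least $1.7$. Two iterations therefore multiply the length of an interval by at least $1.7^2/2>1$, unless the interval and its image both contain $\frac12$. In that case the image contains $[\frac12,0.95]$. So $\Phi^m(I)\supseteq[\frac12,0.95]$ for some $m$ bounded in terms of $s$.

Choose $\ell$ with $10^{-\ell}\le s$, and aim at a point whose $m$th iterate is $\frac23-s(1-3\alpha)^{-\ell}$. For the following $\ell$ steps, its orbit stays within $s$ of $\frac23$, ending at $\frac23-s$. For large $k$, the unprescribed run follows this whole orbit to within $s/2$, with probability $1-o(1)$.

During the last $\ell$ steps, (9) and Hoeffding's inequality give

$$D(y_{t+1},x^\circ)\le(1-\alpha)D(y_t,x^\circ)+3.1\alpha s+o(1).$$

We thus reach a state $y'$ with $D(y',x^\circ)\le5s$ and $s/2\le\frac23-\phi(y')\le3s/2$.

*Landing.* Prescribe $L$ synchronous steps, giving $w=F^L(y')$. Since $L$ is even, Lemma 1 gives $0.55\le\phi(w)\le\frac23-s$ for small $s$ and large $k$.

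Consider a node $i\in x$ outside $B(w,s/4)\cup B(x,s/4)$. It satisfies

$$\tfrac12\le n_i(w)/d_i\le\tfrac23-\tfrac{3s}4<n_i(x)/d_i<\theta_i,$$

so it belongs to $z=F(w)$. By Lemma 2 and (5), $|x\setminus z|\le2k^{-A}N$.

Prescribe a synchronous step from $w$ to $z$, and then update exactly the nodes outside $x$. Any such node with no neighbor in $x\setminus z$ sees $n_i(z)\ge n_i(x)\ge\theta_id_i$ and turns off. The resulting state differs from $x$ in at most $|x\setminus z|+\mathrm{vol}(x\setminus z)\le k^{-602}N$ nodes.

By (9), the starting state of each of these $L+2$ steps and its image under $F$ are within $2^{L+4}s$ of $x^\circ$. Only nodes that would switch need a prescription, so each step has probability at least $(1-\alpha)^{2^{L+5}sN}$. Choosing $s$ small proves the claim. After a successful landing, Theorem 2(b) ensures that no later state is outside.

It remains to exclude extinction. On $[\sigma,1]$ we have $\Phi\ge1.9\sigma$. A step from density at least $\sigma$ therefore drops below $\sigma$ with probability at most $e^{-\sigma^2N/2}$. A step from a state $y$ that is not outside cannot do so at all. Its successor contains $y\cap F(y)$, whose density is at least $\frac13-3\gamma-\delta_k>\sigma$.

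With probability $1-o(1)$, the density thus stays at least $\sigma$ through the first $e^{\varepsilon N}$ outside times. Start an attempt of $m_*$ steps at each outside time not covered by an earlier attempt. Exceeding $e^{\varepsilon N}$ outside times then requires at least $e^{\varepsilon N}/m_*-1$ failed attempts. By the claim and the Markov property, this has probability at most

$$(1-e^{-\varepsilon N/2})^{e^{\varepsilon N}/m_*-1}\to0.\qquad∎$$

Reciprocity entered our argument through the energy, and the traps really depend on it. Consider the directed network in which each node observes each node, itself included, independently with probability $k/N$. Its mean-field map is again $g$. Our proof extends the annealed counting of fixed points in Boolean networks [15] to the trajectories that start near them.

**Proposition 4.** *Fix a sufficiently large $k$ and $0<\rho\le\rho_0$, where $\rho_0$ is an absolute constant. Whp the following holds in the directed network. If $|\phi(x)-\frac23|\le\frac1{20}$ and $D(x,F(x))\le\rho$, then some state within $\rho^{1/3}$ of $x$ leaves this density window within $m=\lceil2\log(1/\rho)\rceil$ synchronous steps.*

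Taking $\rho=k^{-1998}$ excludes every trap of the kind given by Theorem 2 with $A=2000$.

*Proof.* By (2), for large $k$ we have $g'\le-\frac32$ on the window, which contains a fixed point $u^*$. Define $y_0$ from $x$ by switching the first $\lfloor\rho^{1/3}N\rfloor$ eligible nodes in the direction that moves the density away from $u^*$. Put $z=F(x)$ and $y_{t+1}=F(y_t)$.

Classify candidate arrays $(x,z,y_0,\ldots,y_m)$ by the empirical distribution of their nodewise bit vectors. There are polynomially many such types. For a given type, let $\mu$ be the empirical law of the outputs $(z,y_1,\ldots,y_m)$.

On prescribed inputs $(x,y_0,\ldots,y_{m-1})$, different nodes produce independent outputs, with a common law $K$ determined by the type. Each array is therefore realized with probability

$$\exp\{-N[\mathrm{Ent}(\mu)+\mathrm{KL}(\mu\|K)]\}.$$

There are at most $e^{N\mathrm{Ent}(\mu)}$ choices of outputs. Given these, there are at most $e^{N\kappa}$ choices of $x$, where $\kappa$ is the binary entropy of $\rho$, and $x$ determines $y_0$. So whp every realized array has $\mathrm{KL}(\mu\|K)\le2\kappa$.

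The $y_{t+1}$-coordinate of $K$ has mean $g(\phi(y_t))+o(1)$. Pinsker's inequality gives

$$|\phi(y_{t+1})-g(\phi(y_t))|\le2\sqrt\kappa\le\rho^{1/3}/5.$$

The distance from $u^*$ starts at $\rho^{1/3}-1/N$ or more. It therefore grows by a factor of at least $\frac54$ per step until the density leaves the window. ∎

Finally, the traps do not remove chaos from the undirected system. They coexist with trajectories of positive macroscopic entropy. Let $I_0=[0.25,0.46]$ and $I_1=[0.54,0.90]$.

**Proposition 5.** *For large $k$ and any fixed $m$, whp every binary word $\omega_0\ldots\omega_m$ without consecutive zeros is realized by a synchronous run with $\phi_t\in I_{\omega_t}$ for $0\le t\le m$.*

*Proof.* Let $u_t(j)$ be the density at time $t$ when the first $j$ nodes are seeded. Whp all degrees are at most $\log N$, so $|u_t(j+1)-u_t(j)|\le(\log N)^t/N=o(1)$.

Say that $u_t$ sweeps an interval over a range of $j$ if it stays in that interval and comes within $o(1)$ of both ends. The function $u_0$ sweeps $I_{\omega_0}$ over a suitable range. Now $T(I_0)=[0.5,0.92]$ contains $I_1$, and $T(I_1)=[0.2,0.92]$ contains both intervals, always with a margin of at least $0.02$. By Lemma 1, whenever $u_t$ sweeps $I_{\omega_t}$, the function $u_{t+1}$ sweeps $I_{\omega_{t+1}}$ over a subrange. Induction finishes the proof. ∎

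In summary, reciprocal links allow a fixed network to stabilize a density that mean-field theory predicts to be unstable. The resulting traps are exponentially numerous and withstand extensive perturbations. Under nearly synchronous updating, they capture successful contagions permanently.

Our results have limits. The D-F theorems require very large $k$ and do not reach the degrees simulated in Ref. [5]. At exactly $\alpha=1$, we prove that the traps exist and are stable, but not that a random single seed reaches one. Theorem 3 does not determine typical collapse times, and Theorem 1 does not determine the rate at which $k_n$ converges. Natural next steps are to prove capture at $\alpha=1$, to estimate the collapse time, and to find how much reciprocity a partly directed network needs in order to collapse.

**References**

[1] T. C. Schelling, J. Math. Sociol. **1**, 143 (1971).

[2] M. Granovetter, Am. J. Sociol. **83**, 1420 (1978).

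[3] D. J. Watts, Proc. Natl. Acad. Sci. USA **99**, 5766 (2002).

[4] M. Granovetter and R. Soong, J. Econ. Behav. Organ. **7**, 83 (1986).

[5] P. S. Dodds, K. D. Harris, and C. M. Danforth, Phys. Rev. Lett. **110**, 158701 (2013); arXiv:1208.0255.

[6] K. D. Harris, C. M. Danforth, and P. S. Dodds, Phys. Rev. E **88**, 022816 (2013); arXiv:1303.1414.

[7] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

[8] P. Collet and J.-P. Eckmann, *Iterated Maps on the Interval as Dynamical Systems* (Birkhäuser, 1980); J. Milnor and W. Thurston, Lecture Notes in Math. **1342**, 465 (1988).

[9] W. de Melo and A. A. Pinto, Commun. Math. Phys. **208**, 91 (1999).

[10] E. Goles and J. Olivos, Discrete Math. **30**, 187 (1980); J. J. Hopfield, Proc. Natl. Acad. Sci. USA **79**, 2554 (1982).

[11] Z. Qiu, C. Chen, M. V. Marathe, S. S. Ravi, D. J. Rosenkrantz, R. E. Stearns, and A. Vullikanti, arXiv:2301.02889.

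[12] A. L. Efros and B. I. Shklovskii, J. Phys. C **8**, L49 (1975).

[13] M. Müller and M. Wyart, Annu. Rev. Condens. Matter Phys. **6**, 177 (2015); arXiv:1406.7669.

[14] S. Chatterjee, arXiv:0907.3381.

[15] S. Marcus, A. M. Turner, G. Bunin, and B. Derrida, arXiv:2603.01008.
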